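\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{An elementary proof of the sampling discretization theorem in $L_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Limonova and Temlyakov deduced from the Marcus--Spielman--Srivastava theorem that, under Nikol'skii's inequality, the $L_2$-norm on an $N$-dimensional subspace can be discretized with equal weights at $O(N)$ points. We give a short self-contained proof. The Kadison--Singer step is replaced by the second derivative test for one explicit function on a cube.
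\end{abstract}

\section{Introduction}

Let $(\Omega,\mu)$ be a probability space and let $\|f\|_2$ be the norm of $L_2(\Omega,\mu)$. Sampling discretization asks for a few points $\xi^1,\dots,\xi^m\in\Omega$ such that $\|f\|_2^2$ is comparable to an average of the numbers $|f(\xi^j)|^2$, for all $f$ in a given finite dimensional subspace. Functions may be real or complex and are defined at every point of $\Omega$. Sampling points may repeat, as they must for general $\mu$ (see Remark \ref{rep}).

Subsection \ref{Ia} states the results and explains what is new in the proof. Subsections \ref{Ib} and \ref{Ic} review earlier work. Section \ref{A} proves a selection lemma for matrices, and Section \ref{B} derives the discretization theorems from it.

\subsection{Main results}\label{Ia}

{\bf I. Equal weights.} As in \cite{LT}, an orthonormal system $\{u_i\}_{i=1}^N$ in $L_2(\Omega,\mu)$ is said to satisfy {\bf Condition E} with constant $t>0$ if
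$$
\sum_{i=1}^N|u_i(x)|^2\le t^2N,\qquad x\in\Omega.
$$
This forces $t\ge1$. By the Cauchy--Schwarz inequality and its equality case, Condition E is the same as the Nikol'skii inequality $\sup_\Omega|f|\le t\sqrt N\|f\|_2$ on the span of the system. Our aim is to reprove the following result.

\begin{Theorem}[{\cite[Theorem 1.1]{LT}}]\label{T1}
There are absolute constants $C_1,C_2,C_3>0$ with the following property. If an orthonormal system $\{u_i\}_{i=1}^N$ satisfies Condition E, then one can find $m\le C_1t^2N$ points $\xi^1,\dots,\xi^m\in\Omega$ such that every $f$ in its span satisfies
$$
C_2\|f\|_2^2\le\frac1m\sum_{j=1}^m|f(\xi^j)|^2\le C_3t^2\|f\|_2^2.
$$
\end{Theorem}

The proof gives more at no extra cost.

\begin{Theorem}\label{T2}
Let an orthonormal system $\{u_i\}_{i=1}^N$ satisfy Condition E, and let $0<\ep<1$. For every integer $m\ge2^{16}\ep^{-3}t^2N$ there are points $\xi^1,\dots,\xi^m\in\Omega$ such that every $f$ in the span of the system satisfies
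\begin{equation}\label{MZ}
(1-\ep)\|f\|_2^2\le\frac1m\sum_{j=1}^m|f(\xi^j)|^2\le(1+\ep)\|f\|_2^2.
\end{equation}
\end{Theorem}

Taking $\ep=1/2$ and $m=\lceil2^{19}t^2N\rceil$, we get Theorem \ref{T1} with $C_1=2^{20}$, $C_2=1/2$, $C_3=3/2$, and without the factor $t^2$ in the upper estimate.

\medskip
{\bf II. General weights.} The second theorem of \cite{LT} follows by a change of density.

\begin{Theorem}[{\cite[Theorem 1.2]{LT}}]\label{T3}
For every $N$-dimensional subspace $X_N$ of the real or complex $L_2(\Omega,\mu)$ there are $m\le2^{19}N$ points $\xi^j\in\Omega$ and weights $\la_j>0$ such that
$$
\frac12\|f\|_2^2\le\sum_{j=1}^m\la_j|f(\xi^j)|^2\le\frac32\|f\|_2^2,\qquad f\in X_N.
$$
\end{Theorem}

{\bf Novelty of the proof.} The earlier proofs of Theorem \ref{T1} known to us all quote a form of the solution of the Kadison--Singer problem, and that is where their difficulty lies. Here this step is proved from scratch, using only calculus and linear algebra.

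The task is to select one matrix from each of $m$ pairs. We give the $2m$ matrices \emph{independent} fractional coefficients, impose one scalar inequality per pair, and maximize the product of the $m$ slacks. At an interior maximum, a certain positive semidefinite Hessian would be large on a subspace of dimension $2m-m=m$, while its trace is too small for that. So some coefficient equals $1$, one pair is settled, and induction applies.

\subsection{Historical comments on discretization with equal weights}\label{Ib}

Rudelson \cite{Rud} and Temlyakov \cite{VT159} obtained \eqref{MZ} with an extra logarithmic factor in the number of points. Temlyakov \cite{VT158} removed the logarithm, for fixed constants in the inequalities, on a finite set with $\sum_i|u_i|^2\equiv N$. He used a lemma of Nitzan, Olevskii and Ulanovskii \cite{NOU}. That lemma and the proof of Theorem \ref{T1} in \cite{LT} combine Lunin's repeated halving \cite{Lun} with the theorem of Marcus, Spielman and Srivastava \cite{MSS}, which rests on interlacing families, real stable polynomials and a multivariate barrier argument.

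Bownik's selector theorem \cite{Bow}, an extension of \cite{MSS}, gives a short deduction of \eqref{MZ} with $m\le C\ep^{-2}t^2N$; see Dai and Kosov \cite[Remarks 1.4 and 1.6]{DK} and the references there. Thus Theorem \ref{T2} is not a new statement, and its dependence on $\ep$ is weaker than the best known one. Our halving procedure is the standard one, in the paired form used in \cite[Section 2]{DK}. The lower estimate alone can be obtained without \cite{MSS}; see \cite{BSU}.

Proofs of the Kadison--Singer theorem that avoid interlacing appeared in 2026. Closest to ours are those of Ezeunala and Jiang \cite{EJ}, of Kathuria \cite{Kat}, and of Song and Yue (see \cite{EJ}), together with the extension to higher rank by Jadbabaie, Saberi and Sra \cite{JSS}. Akbas and Sra \cite{AS} give another proof, through small-ball inequalities. We owe to \cite{EJ} the general plan: each undecided index carries a reserve tied to a resolvent, and either an index can be rounded or the curvature of the reserve permits a local improvement.

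In \cite{EJ,JSS} the potential is the value of a semidefinite program. Its analysis needs duality, smoothness of the optimizer, a coupled linear system for the variation of that optimizer, and a specially constructed covariance. None of these occurs below. Those papers obtain algorithms and the sharp error $O(\sqrt\theta)$ for matrices of trace at most $\theta$. We prove only existence, with error $O(\theta^{1/3})$, but any positive power of $\theta$ suffices for Theorem \ref{T1}.

Resolvent barriers go back to \cite{BSS}. Finding a good direction by comparing a dimension with a trace is a familiar device in discrepancy theory \cite{BLV,PV}; see also Friedland's variational approach to sparsification \cite{Fr}.

\subsection{Historical comments on weighted discretization}\label{Ic}

For real functions on a finite set, Theorem \ref{T3} is due to Batson, Spielman and Srivastava \cite{BSS}. It was extended to general measures in \cite{DPSTT} and to complex subspaces in \cite{LT}. The approach of \cite{BSS} is already elementary and yields much better constants. We include Theorem \ref{T3} because it is an immediate consequence of Theorem \ref{T2}.

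\section{Main lemma}\label{A}

For Hermitian matrices, $A\preceq B$ means that $B-A$ is positive semidefinite, and $A\succ0$ means that $A$ is positive definite. The operator norm is denoted by $\|\cdot\|$. We split $\{1,\dots,2m\}$ into the pairs $\{2i-1,2i\}$ and write $j'$ for the partner of $j$. A \emph{selector} is a set containing exactly one index from each pair.

\begin{Lemma}[Main lemma]\label{main}
Let $0<\de<1$, and let $A_1,\dots,A_{2m}$ be positive semidefinite matrices of the same size with $\tr A_j\le\de^3/8$. Then there is a selector $J$ such that
$$
\sum_{j\in J}A_j\preceq\frac{1+\de}2\sum_{j=1}^{2m}A_j+\de I.
$$
\end{Lemma}

The block diagonal device of \cite{MSS} turns this into a two-sided estimate.

\begin{Corollary}\label{half}
Let $0<\de<1$, let $B_1,\dots,B_{2m}$ be positive semidefinite with $\tr B_j\le\de^3/16$, and put $S:=\frac12\sum_{j=1}^{2m}B_j$. Then there is a selector $J$ such that
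$$
\Big\|\sum_{j\in J}B_j-S\Big\|\le\de(1+\|S\|).
$$
\end{Corollary}

\begin{proof}
Apply Lemma \ref{main} to $A_j:=\diag(B_j,B_{j'})$. The two blocks show that both $\sum_{j\in J}B_j$ and $2S-\sum_{j\in J}B_j$ are $\preceq S+\de(S+I)$.
\end{proof}

Corollary \ref{half} contains Weaver's form $KS_2$ \cite{W} of the Kadison--Singer problem. Sharper versions are known \cite{MSS,Bow}, but we do not use them.

We turn to the proof of Lemma \ref{main}. Let $A_1,\dots,A_{2m}$ be any positive semidefinite matrices and let $H$ be Hermitian. For $p\in\R^{2m}$ put
$$
T(p):=H-\sum_{j=1}^{2m}p_jA_j,\qquad a_j(p):=\tr\big(A_jT(p)^{-1}\big).
$$
The functions $a_j$ are considered on the open convex set where $T(p)\succ0$. They are smooth and nonnegative there. We write $\partial_j$ for $\partial/\partial p_j$.

\begin{Lemma}\label{calc}
Each $a_k$ is convex, and for all $j,k$
$$
A_j\preceq a_jT,\qquad \partial_j^2a_k\le2a_j\,\partial_ja_k.
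$$
\end{Lemma}

\begin{proof}
Fix $p$ and put $R_j:=T^{-1/2}A_jT^{-1/2}$. This matrix is positive semidefinite with trace $a_j$, so $R_j\preceq a_jI$, which is the first inequality. For $z\in\R^{2m}$ and $D:=\sum_jz_jR_j$,
$$
a_k(p+\tau z)=\tr\big(R_k(I-\tau D)^{-1}\big)=a_k(p)+\tau\tr(R_kD)+\tau^2\tr(R_kD^2)+O(\tau^3).
$$
Since $\tr(R_kD^2)\ge0$, the function $a_k$ is convex. Taking $D=R_j$ and using $R_j^2\preceq a_jR_j$, we get
$\partial_j^2a_k=2\tr(R_kR_j^2)\le2a_j\tr(R_kR_j)=2a_j\partial_ja_k$.
\end{proof}

Fix $0<\de<1$ and let $\varphi(x):=x-\de x(1-x)$. Then $\varphi(0)=0$, and on $[0,1]$ we have $0\le\varphi\le1$, $\varphi'\le2$, $\varphi''=2\de$. Define the \emph{slack} of the $i$-th pair by
$$
s_i(p):=\varphi(p_{2i-1})+\varphi(p_{2i})-1-\frac2\de\big(a_{2i-1}(p)+a_{2i}(p)\big).
$$
Call $p\in[0,1]^{2m}$ \emph{admissible} if $T(p)\succ0$ and $s_i(p)>0$ for all $i$. Since $\varphi\le1$, an admissible point satisfies
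\begin{equation}\label{small}
a_{2i-1}(p)+a_{2i}(p)<\de/2,\qquad i=1,\dots,m.
\end{equation}

\begin{Proposition}\label{round}
If an admissible point exists, then $H-\sum_{j\in J}A_j\succ0$ for some selector $J$.
\end{Proposition}

\begin{proof}
We use induction on $m$, with $H$ arbitrary. For $m=0$ both the hypothesis and the conclusion say that $H\succ0$. Let $m\ge1$.

\smallskip
{\bf Step 1.} \emph{The product $s_1\cdots s_m$ attains its maximum over the admissible points.}
Let $K$ be the set of $p\in[0,1]^{2m}$ with $T(p)\succ0$ and all $s_i(p)\ge0$. On $K$ we have $a_j\le\de/2<1$, so $A_j\preceq T(p)$ by Lemma \ref{calc}. Hence
$$
0\prec H=T(p)+\sum_jp_jA_j\preceq(2m+1)T(p),\qquad p\in K.
$$
Thus $T$ remains positive definite at the limit points of $K$, and so $K$ is compact. Let $q$ maximize $s_1\cdots s_m$ on $K$. The maximum is positive, so $q$ is admissible.

\smallskip
{\bf Step 2.} \emph{Some coordinate of $q$ equals $1$.}
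Suppose not. No coordinate is $0$ either, because admissibility gives $\varphi(q_j)>1-\varphi(q_{j'})\ge0$. So $q$ is an interior point of the cube and a local maximum of $F:=\sum_i\log s_i$. Put
$$
\la_{2i-1}=\la_{2i}:=\frac1{s_i(q)},\qquad g(p):=\frac2\de\sum_{j=1}^{2m}\la_ja_j(p),
$$
so that
$$
\sum_{i=1}^m\frac{s_i(p)}{s_i(q)}=\sum_{j=1}^{2m}\la_j\varphi(p_j)-g(p)+\text{const}.
$$
All derivatives below are taken at $q$. The condition $\nabla F=0$ gives
\begin{equation}\label{first}
\partial_jg=\la_j\varphi'(q_j)\le2\la_j.
\end{equation}
The second derivative test gives, for every $z\in\R^{2m}$,
\begin{equation}\label{second}
0\ge\langle\nabla^2F\,z,z\rangle=2\de\sum_{j=1}^{2m}\la_jz_j^2-\langle\nabla^2g\,z,z\rangle-\sum_{i=1}^m\frac{\langle\nabla s_i,z\rangle^2}{s_i(q)^2}.
\end{equation}
Consider the matrix
$$
Q:=\Big(\frac{\partial_j\partial_kg}{\sqrt{\la_j\la_k}}\Big)_{j,k=1}^{2m}.
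$$
It is positive semidefinite, since $g$ is convex by Lemma \ref{calc}. The last sum in \eqref{second} vanishes on a subspace of dimension at least $2m-m=m$. Substituting $y_j=\sqrt{\la_j}\,z_j$, we see that $\langle Qy,y\rangle\ge2\de|y|^2$ on a subspace of the same dimension. Therefore
$$
\tr Q\ge2\de m.
$$
On the other hand, Lemma \ref{calc} gives $\partial_j^2g\le2a_j(q)\,\partial_jg$. By \eqref{first} and \eqref{small},
$$
\tr Q=\sum_{j=1}^{2m}\frac{\partial_j^2g}{\la_j}\le4\sum_{j=1}^{2m}a_j(q)<2\de m,
$$
a contradiction.

\smallskip
{\bf Step 3.} \emph{Removing a pair.}
Let $q_j=1$. Delete the pair $\{j,j'\}$, replace $H$ by $H-A_j$, and keep the other coordinates of $q$. Then $T(q)$ is replaced by $T(q)+q_{j'}A_{j'}\succeq T(q)$. Inversion reverses the order of positive definite matrices, so the remaining $a_k$ do not increase and the remaining slacks stay positive. The shortened point is thus admissible. The induction hypothesis provides a selector for the other $m-1$ pairs, and we add $j$ to it.
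\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
Take $H:=\frac{1+\de}2\sum_jA_j+\de I$ and $p_j:=\frac{1+\de}2$ for all $j$. Then $T(p)=\de I$, so $a_j(p)\le\de^2/8$. Also $2\varphi\big(\frac{1+\de}2\big)-1=\frac{\de+\de^3}2$. Hence $s_i(p)\ge\de^3/2>0$ for all $i$, and Proposition \ref{round} applies.
\end{proof}

\section{Application to discretization}\label{B}

Put $u(x):=(u_1(x),\dots,u_N(x))^T$ and $U(x):=u(x)u(x)^*$. Condition E says that $\tr U(x)\le t^2N$, and orthonormality says that $\int_\Omega U\,d\mu=I$. For a sequence $\xi=(\xi^1,\dots,\xi^M)$ of points let
$$
G(\xi):=\frac1M\sum_{j=1}^MU(\xi^j),\qquad e(\xi):=\|G(\xi)-I\|.
$$
If $f=\sum_ic_iu_i$ and $w:=(\bar c_1,\dots,\bar c_N)^T$, then $|f(x)|^2=w^*U(x)w$ and $\|f\|_2^2=w^*w$. So \eqref{MZ} holds for any sequence $\xi$ of length $m$ with $e(\xi)\le\ep$.

The next statement uses only the bound $\tr U(x)\le t^2N$.

\begin{Proposition}\label{iter}
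Let $0<\ep<1$, $m\ge2^{16}\ep^{-3}t^2N$ and $k\ge0$. Every sequence $\xi$ of length $2^km$ with $e(\xi)\le\ep/16$ has a subsequence $\eta$ of length $m$ with $e(\eta)\le\ep$.
\end{Proposition}

\begin{proof}
Put $\de_l:=2^{-l/3}\ep/16$ for $l\ge0$. Let $\zeta$ be any sequence of length $2^{l+1}m$. The matrices $B_j:=U(\zeta^j)/(2^lm)$ have trace at most $\de_l^3/16$, and half of their sum is $G(\zeta)$, whose norm is at most $1+e(\zeta)$. Corollary \ref{half} gives a subsequence $\tilde\zeta$ of length $2^lm$ with $\|G(\tilde\zeta)-G(\zeta)\|\le\de_l(2+e(\zeta))$. Consequently,
$$
2+e(\tilde\zeta)\le(1+\de_l)(2+e(\zeta)).
$$
Starting from $\xi$, apply this for $l=k-1,\dots,0$. Since $\sum_l\de_l\le5\ep/16$, we have $\prod_l(1+\de_l)\le\exp(5\ep/16)\le(1-5\ep/16)^{-1}$. The last subsequence $\eta$ therefore satisfies
$$
e(\eta)\le\frac{2+\ep/16}{1-5\ep/16}-2=\frac{11\ep}{16-5\ep}\le\ep.\qedhere
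$$
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T1}]
Draw $M=2^km$ points independently from $\mu$. The matrices $U(\xi^j)-I$ are independent with mean zero, so in the Frobenius norm
$$
\mathbb E\|G(\xi)-I\|_F^2\le\frac1M\int_\Omega\|U\|_F^2\,d\mu\le\frac{t^4N^2}M.
$$
For large $k$ some realization has $e(\xi)\le\ep/16$. Proposition \ref{iter} now yields Theorem \ref{T2}, and Theorem \ref{T1} follows by taking $\ep=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\{u_i\}_{i=1}^N$ be an orthonormal basis of $X_N$ and put $\rho:=N^{-1}\sum_i|u_i|^2$. On the set $\{\rho>0\}$ with the probability measure $\rho\,d\mu$, the functions $u_i/\sqrt\rho$ are orthonormal and satisfy Condition E with $t=1$. Apply Theorem \ref{T2} to them with $\ep=1/2$ and $m=2^{19}N$, and set $\la_j:=1/(m\rho(\xi^j))$.
\end{proof}

\begin{Remark}\label{rep}
Repetitions cannot be excluded in Theorem \ref{T1}. Let $\Omega$ consist of $N\ge2$ points, one of mass $1/2$ and the others of equal mass. The space of all functions satisfies Condition E with $t^2=2$. The lower estimate requires every point to be sampled. If each is sampled once, that estimate fails for the indicator of the heavy point when $N$ is large.

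For the uniform measure on $\{x^1,\dots,x^M\}$ our argument does give distinct points, as in \cite[Theorem 3.1]{LT}. Let $m:=\lceil2^{20}t^2N\rceil$. If $M\le m$, take all the points. Otherwise choose $k$ with $M\le2^km<2M$, multiply $U$ by $2^km/M$, and append $2^km-M$ dummy points at which $U=0$. The resulting sequence has $G=I$. Proposition \ref{iter}, with $\ep=1/2$ and $2t^2$ in place of $t^2$, gives $J\subset\{1,\dots,M\}$ with $|J|\le m$ such that, for the original $U$,
$$
\frac m4I\preceq\sum_{j\in J}U(x^j)\preceq\frac{3m}2I.
$$
Comparing ranks shows that $|J|\ge N$. Division by $|J|$ gives the estimates of Theorem \ref{T1} with $C_2=1/4$ and $C_3=3\cdot2^{20}$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AS} E. Akbas and S. Sra, Boolean small-ball inequalities for discrepancy theory, arXiv:2609.20785.

\bibitem{BLV} N. Bansal, A. Laddha and S. Vempala, A unified approach to discrepancy minimization, APPROX/RANDOM 2022.

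\bibitem{BSU} F. Bartel, M. Sch\"afer and T. Ullrich, Constructive subsampling of finite frames with applications in optimal function recovery, arXiv:2202.12625.

\bibitem{BSS} J. Batson, D.A. Spielman and N. Srivastava, Twice-Ramanujan sparsifiers, SIAM J. Comput. {\bf 41} (2012), 1704--1721.

\bibitem{Bow} M. Bownik, Selector form of Weaver's conjecture and frame sparsification, arXiv:2405.18235.

\bibitem{DK} F. Dai and E. Kosov, Linear-size simultaneous equal-weight sampling discretization in $L_p$ for $0<p\le2$, arXiv:2612.13781.

\bibitem{DPSTT} F. Dai, A. Prymak, A. Shadrin, V. Temlyakov and S. Tikhonov, Entropy numbers and Marcinkiewicz-type discretization theorem, arXiv:2001.10636.

\bibitem{EJ} E. Ezeunala and H. Jiang, Kadison--Singer in deterministic polynomial time, arXiv:2609.17266.

\bibitem{Fr} O. Friedland, Variational sparsification, functional Helly theorems, and distance to the cube, arXiv:2610.36917.

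\bibitem{JSS} A. Jadbabaie, A. Saberi and S. Sra, Kadison--Singer partitions and Bilu--Linial graph signings in polynomial time, arXiv:2609.23855.

\bibitem{Kat} T. Kathuria, A walk from free probability to matrix discrepancy II: Weaver's problem and the Kadison--Singer conjecture, arXiv:2609.18913.

\bibitem{LT} I. Limonova and V. Temlyakov, On sampling discretization in $L_2$, arXiv:2009.10789.

\bibitem{Lun} A.A. Lunin, Operator norms of submatrices, Math. Notes {\bf 45} (1989), 248--252.

\bibitem{MSS} A. Marcus, D.A. Spielman and N. Srivastava, Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem, Ann. of Math. {\bf 182} (2015), 327--350.

\bibitem{NOU} S. Nitzan, A. Olevskii and A. Ulanovskii, Exponential frames on unbounded sets, Proc. Amer. Math. Soc. {\bf 144} (2016), 109--118.

\bibitem{PV} L. Pesenti and A. Vladu, Discrepancy minimization via regularization, SODA 2023.

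\bibitem{Rud} M. Rudelson, Almost orthogonal submatrices of an orthogonal matrix, Israel J. Math. {\bf 111} (1999), 143--155.

\bibitem{VT158} V.N. Temlyakov, The Marcinkiewicz-type discretization theorems for the hyperbolic cross polynomials, Jaen J. Approx. {\bf 9} (2017), 37--63.

\bibitem{VT159} V.N. Temlyakov, The Marcinkiewicz-type discretization theorems, Constr. Approx. {\bf 48} (2018), 337--369.

\bibitem{W} N. Weaver, The Kadison--Singer problem in discrepancy theory, Discrete Math. {\bf 278} (2004), 227--239.

\end{thebibliography}

\end{document}
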